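\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\title{On Lockeberg's conjecture on disjoint chains of faces of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any two vertices of a convex $d$-polytope are joined by an edge path and a strong chain of facets which meet only in those two vertices. This is the case $(d-1,1)$ of Lockeberg's 1977 conjecture generalizing Balinski's theorem. For simple polytopes we prove the conjecture for every partition of the form $(k,1,\ldots,1)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a theorem of Balinski, deleting at most $d-1$ vertices cannot disconnect the graph of a convex $d$-polytope~\cite{Bal61}. By Menger's theorem, it is equivalent to say that any two vertices are joined by $d$ paths with disjoint interiors. The first form has been extended to faces of higher dimension several times. Sallee treated incidence graphs of faces~\cite{Sal67}, and Athanasiadis treated the adjacency graph of the $k$-faces~\cite{Ath09}. Hathcock and Yu showed that the hypergraph $\mathcal{H}_k(P)$, formed by the $k$-faces and $(k+1)$-faces of a $d$-polytope $P$, stays connected when fewer than $d-k$ nodes are deleted together with their hyperedges~\cite{HY23}. The rational case is due to Maclagan and Yu~\cite{MY22}; see~\cite{Lee26} for related results on balanced polyhedral complexes.

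Much less is known about the second form, since Menger's theorem does not produce disjoint chains of faces. A {\bf strong $k$-chain} is a sequence $F_1,\ldots,F_m$ of $k$-faces in which each $F_i\cap F_{i+1}$ has dimension $k-1$. In other words, it is the sequence of hyperedges along a walk in $\mathcal{H}_{k-1}(P)$. It {\bf joins} the vertices $u$ and $v$ if $u\in F_1$ and $v\in F_m$. An edge path is a strong $1$-chain. Chains joining $u$ and $v$ are {\bf independent} if no point other than $u$ and $v$ lies in faces of two different chains. The following conjecture comes from Lockeberg's thesis~\cite{Loc77}; see also Kalai's survey~\cite{Kal17}.

\begin{conjecture}[Lockeberg]
Let $u\neq v$ be vertices of a $d$-polytope, and let $d=d_1+\cdots+d_r$ with all $d_i\geq1$. Then $u$ and $v$ are joined by independent chains $C_1,\ldots,C_r$, where $C_i$ is a strong $d_i$-chain.
\end{conjecture}

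Balinski's theorem is the case $(1,\ldots,1)$, and for $d=3$ the conjecture follows from it by planarity. We know of no other partition with $r\geq2$ and $d\geq4$ for which it has been proved for all polytopes. We settle the case at the opposite extreme from Balinski's, in which one of the chains consists of facets.

\begin{theorem}
\label{thm:main}
Let $u\neq v$ be vertices of a $d$-polytope $P$, where $d\geq2$. Then $u$ and $v$ are joined by an edge path and a strong $(d-1)$-chain which are independent. Moreover, the path may be required to begin with any given edge at $u$, and the chain with any given facet that contains $u$ but not this edge.
\end{theorem}

For simple polytopes the argument can be iterated. This gives all partitions with at most one part larger than $1$.

\begin{theorem}
\label{thm:simple}
Let $u\neq v$ be vertices of a simple $d$-polytope $P$, and let $1\leq k\leq d-1$. Then $u$ and $v$ are joined by a strong $k$-chain and $d-k$ edge paths, all independent of each other.
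\end{theorem}

The dimensions in these theorems cannot be increased. A strong $k$-chain covers at least $k$ of the edges at $u$, and there may be only $d$ such edges. We do not prove the whole conjecture. Our results leave open the partitions with two parts larger than $1$ and, for polytopes that are not simple, the partitions $(k,1,\ldots,1)$ with $2\leq k\leq d-2$.

To prove Theorem~\ref{thm:main} we run one random walk on the vertices and, independently, another on the facets. Every vertex visited by the first walk has to avoid every facet visited by the second, whichever visit comes first. We show that this has positive probability, by turning the slack between the two walks into a martingale with two time parameters, in the sense of Cairoli and Walsh~\cite{CW75}. Writing vertices as averages of their neighbors goes back to Tutte~\cite{Tut63}. This idea was applied to vertex connectivity by Linial, Lov\'asz and Wigderson~\cite{LLW88}, and nonintersecting random walks on a single graph are the subject of Fomin's identity~\cite{Fom01}. In place of the determinants in these last two works, we use the fact that slacks are nonnegative.

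\section{Proof of the results}
\label{sec:proofs}

Two facets of a polytope are {\bf adjacent} if their intersection has codimension one in each of them. From now on a path may consist of a single vertex. After cutting off the vertex $v$, Theorem~\ref{thm:main} becomes a special case of the following statement, in which the target is a facet.

\begin{theorem}
\label{thm:facet}
Let $Q$ be a polytope of dimension at least $2$, let $R$ and $G$ be distinct facets of $Q$, and let $y$ be a vertex not in $G$. Then there are an edge path $\gamma$ from $y$ to a vertex of $R$, and a strong chain of facets $G=G_1,\ldots,G_r$ with $G_r$ adjacent to $R$, such that $\gamma$ is disjoint from $G_1\cup\cdots\cup G_r$.
\end{theorem}

By stopping early, we may always assume that $\gamma$ meets $R$ only in its last vertex. Theorem~\ref{thm:facet} rests on two lemmas. The first is purely probabilistic, and the second constructs the walks to which it will be applied.

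\begin{lemma}
\label{lemma:avoid}
Let $(X_s)_{s\geq0}$ and $(Y_t)_{t\geq0}$ be independent Markov chains on finite sets $\mathcal{X}$ and $\mathcal{Y}$, with transition probabilities $p$ and $q$ and with fixed initial states $x_0$ and $y_0$. Suppose that $D\colon\mathcal{X}\times\mathcal{Y}\to[0,\infty)$, $a\colon\mathcal{X}\to[0,\infty)$ and $b\colon\mathcal{Y}\to[0,\infty)$ satisfy
\begin{equation}
\label{eq:drift}
\begin{aligned}
\sum_{x'}p(x,x')D(x',y)&=D(x,y)+a(x),\\
\sum_{y'}q(y,y')D(x,y')&=D(x,y)+b(y)
\end{aligned}
\end{equation}
for all $x$ and $y$, and that $D(x_0,y_0)>0$. Then
\[
\Pr\bigl[\,D(X_s,Y_t)>0\text{ for all }s,t\geq0\,\bigr]\ \geq\ \frac{D(x_0,y_0)}{\max D}.
\]
\end{lemma}

\begin{proof}
Fix $n\geq0$. For $0\leq s,t\leq n$ put
\[
D_{s,t}=D(X_s,Y_t),\qquad A_s=\sum_{i<s}a(X_i),\qquad B_t=\sum_{j<t}b(Y_j),
\]
and let $M_{s,t}=D_{s,t}-A_s-B_t$. Let $\mathcal{F}_{s,t}$ be the $\sigma$-algebra generated by $X_0,\ldots,X_s$ and $Y_0,\ldots,Y_t$. By~\eqref{eq:drift} and independence,
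\[
\EE[M_{i+1,j}-M_{i,j}\mid\mathcal{F}_{i,n}]=0
\quad\text{and}\quad
\EE[M_{i,j+1}-M_{i,j}\mid\mathcal{F}_{n,j}]=0
\]
whenever the indices are in range. Summing these increments along a monotone lattice path from $(s,t)$ to $(n,n)$ gives
\begin{equation}
\label{eq:martingale}
\EE[M_{n,n}\mid\mathcal{F}_{s,t}]=M_{s,t}.
\end{equation}

Let $I_{s,t}=1$ if $D_{i,j}=0$ for some $0\leq i\leq s$ and $0\leq j\leq t$, and let $I_{s,t}=0$ otherwise. In particular $I_{s,t}=0$ if $s=-1$ or $t=-1$. Consider the mixed differences
\[
\varepsilon_{s,t}=I_{s,t}-I_{s-1,t}-I_{s,t-1}+I_{s-1,t-1}\qquad(0\leq s,t\leq n).
\]
Their sum is $I_{n,n}$, and $\varepsilon_{s,t}$ is $\mathcal{F}_{s,t}$-measurable. Hence~\eqref{eq:martingale} gives
\begin{equation}
\label{eq:corners}
\begin{aligned}
\EE[I_{n,n}M_{n,n}]
&=\sum_{s,t}\EE[\varepsilon_{s,t}M_{s,t}]\\
&=\EE\Bigl[\,\sum_{s,t}\varepsilon_{s,t}D_{s,t}-\sum_{s,t}\varepsilon_{s,t}A_s-\sum_{s,t}\varepsilon_{s,t}B_t\Bigr].
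\end{aligned}
\end{equation}

We claim that the expression in the last bracket is never positive. Since $I$ is nondecreasing in each index, $\varepsilon_{s,t}>0$ happens only if $I_{s,t}=1$ and $I_{s-1,t}=I_{s,t-1}=0$. In that case $D_{s,t}=0$. As $D\geq0$, every term of the first sum is therefore at most $0$. In the second sum we have $A_s\geq0$ and
\[
\sum_{t=0}^n\varepsilon_{s,t}=I_{s,n}-I_{s-1,n}\geq0
\]
for each $s$, so this sum is nonnegative. By symmetry, so is the third. This proves the claim.

Thus $\EE[I_{n,n}M_{n,n}]\leq0$. Using $M_{n,n}\leq D_{n,n}$, we obtain
\[
D(x_0,y_0)=\EE[M_{n,n}]\leq\EE[(1-I_{n,n})M_{n,n}]\leq\Pr[I_{n,n}=0]\cdot\max D.
\]
As $n\to\infty$, the events $\{I_{n,n}=0\}$ decrease to the event in the statement.
\end{proof}

\begin{lemma}
\label{lemma:walks}
Let $R$ be a facet of a polytope $Q$ of dimension at least $2$. Let $\mathcal{X}$ be the set of vertices of $Q$, and let $\mathcal{Y}$ be the set of facets other than $R$. There are transition probabilities $p$ on $\mathcal{X}$ and $q$ on $\mathcal{Y}$, and nonnegative functions $D,a,b$ satisfying~\eqref{eq:drift}, with the following properties.
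\begin{enumerate}
\item[(i)] $D(x,F)=0$ if and only if $x\in F$.
\item[(ii)] If $x\in R$, then $p(x,x)=1$. Otherwise $p(x,x')>0$ exactly when $xx'$ is an edge.
\item[(iii)] If $F$ is adjacent to $R$, then $q(F,F)=1$. Otherwise $q(F,F')>0$ exactly when $F'$ is adjacent to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a remark on a pointed, full-dimensional polyhedral cone $K$. Let $w$ span an extreme ray of $K$, and let $w_1,\ldots,w_r$ span the extreme rays that share a $2$-face with it. Suppose that a vector $\zeta$ satisfies strictly every facet inequality of $K$ that is tight at $w$. Then
\begin{equation}
\label{eq:cone}
\zeta=\sum_{i=1}^r\alpha_iw_i-\beta w\qquad\text{for some }\alpha_1,\ldots,\alpha_r>0\text{ and }\beta\in\RR.
\end{equation}
Indeed, the image of $K$ modulo $\RR w$ is defined by those inequalities and is generated by the images of the $w_i$. The image of $\zeta$ is an interior point, so it is a strictly positive combination of all the generators.

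Let $n=\dim Q$, and place $Q$ in an affine hyperplane of $\RR^{n+1}$ that misses the origin. In this hyperplane choose a point $z$ just outside $Q$, near a relative interior point of $R$. Then $z$ satisfies strictly the inequality of every facet other than $R$. As $z\notin Q$, there is a linear functional $\ell$ which vanishes at $z$ and is positive on $Q$. For $x\in\mathcal{X}$ put $\hat x=x/\ell(x)$. For $F\in\mathcal{Y}$ let $f_F$ be the linear functional which vanishes on $F$ and has $f_F(z)=1$. It is positive on $Q\setminus F$, so
\[
D(x,F)=f_F(\hat x)
\]
is nonnegative and has property (i).

Let $x$ be a vertex outside $R$. Apply~\eqref{eq:cone} to the cone over $Q$, with $w=\hat x$ and $\zeta=z$. This gives $z=\sum\alpha_{x'}\hat x'-\beta\hat x$, where $x'$ runs over the neighbors of $x$. Applying $\ell$ shows that $\beta=\sum\alpha_{x'}>0$. So the numbers $p(x,x')=\alpha_{x'}/\beta$ sum to $1$, and with $a(x)=1/\beta$ we have
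\begin{equation}
\label{eq:primal}
\sum_{x'}p(x,x')\,\hat x'=\hat x+a(x)\,z.
\end{equation}
For $x\in R$, the same equation holds with $p(x,x)=1$ and $a(x)=0$.

Now let $F\in\mathcal{Y}$ be a facet not adjacent to $R$, so that all facets $F'$ adjacent to $F$ belong to $\mathcal{Y}$. Apply~\eqref{eq:cone} to the dual of the cone over $Q$, with $w=f_F$ and with the interior point $\zeta=\ell$. This gives $\ell=\sum\alpha_{F'}f_{F'}-\beta f_F$. Evaluating at $z$ shows that $\beta=\sum\alpha_{F'}>0$. So the numbers $q(F,F')=\alpha_{F'}/\beta$ sum to $1$, and with $b(F)=1/\beta$ we have
\begin{equation}
\label{eq:dual}
\sum_{F'}q(F,F')\,f_{F'}=f_F+b(F)\,\ell.
\end{equation}
For $F$ adjacent to $R$, the same equation holds with $q(F,F)=1$ and $b(F)=0$.

Finally, apply $f_F$ to~\eqref{eq:primal} and evaluate~\eqref{eq:dual} at $\hat x$. Since $f_F(z)=\ell(\hat x)=1$, we obtain the two equations in~\eqref{eq:drift}.
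\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facet}]
Run the two walks of Lemma~\ref{lemma:walks} independently, starting from $y$ and from $G$. The graphs of $Q$ and of its polar are finite and connected. So with probability one, the first walk reaches a vertex of $R$ and the second reaches a facet adjacent to $R$. Since $D(y,G)>0$, Lemma~\ref{lemma:avoid} shows that with positive probability no visited vertex lies in a visited facet.

Take an outcome with all of these properties. The first walk contains a path $\gamma$ from $y$ to $R$. The second walk, up to its first facet adjacent to $R$, is a strong chain. An edge that meets a facet has an endpoint in it, so $\gamma$ is disjoint from this chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e$ be the given edge at $u$, and let $G$ be the given facet. Such a facet exists for every $e$, because $u$ is the intersection of the facets containing it. Cut off $v$ by a hyperplane that strictly separates it from the other vertices. Call the resulting polytope $Q$ and its new facet $R$. Each face of $Q$ not contained in $R$ has the form $F\cap Q$ for a unique face $F$ of $P$ of the same dimension, its {\em extension}. It meets $R$ if and only if $v\in F$.

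The edge $e\cap Q$ has endpoints $u$ and $y$, where $y\notin G$. Apply Theorem~\ref{thm:facet} to $y$ and $G\cap Q$, stopping the path at its first vertex in $R$. This path avoids $u$, as $u\in G$. Put the edge $e\cap Q$ in front of it, and replace all edges of the path and all facets of the chain by their extensions. We get a path beginning with $e$ and a strong $(d-1)$-chain beginning with $G$, both joining $u$ and $v$.

Within $Q$, the path and the chain meet only in $u$. An edge of the path meets a facet of the chain in a face of $P$, and every nonempty face other than $\{u\}$ and $\{v\}$ contains a point of $Q\setminus\{u\}$. So the path and the chain are independent.
\end{proof}

For Theorem~\ref{thm:simple} we apply Theorem~\ref{thm:facet} again inside each face of a chain. The pieces will fit together provided that the chain never returns to a point it has left. This is a version of the nonrevisiting condition of Klee and Wolfe; see~\cite{KK87}.

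Let $Q$ be a simple polytope with two disjoint facets $U$ and $V$, where $U$ is a simplex. A {\bf $k$-corridor} is a sequence $F_1,\ldots,F_m$ of $k$-faces of $Q$ such that, with $F_0=U$ and $F_{m+1}=V$,
\begin{enumerate}
\item[(C1)] the face $R_l=F_l\cap F_{l+1}$ has dimension $k-1$ for $0\leq l\leq m$, and
\item[(C2)] $F_i\cap F_j\subseteq F_l$ whenever $0\leq i<l<j\leq m+1$.
\end{enumerate}
We write $|C|=F_1\cup\cdots\cup F_m$ for the union of a corridor $C$.

\begin{lemma}
\label{lemma:corridor}
Let $C$ be a $k$-corridor, where $k\geq2$. Then $|C|$ contains an edge path $\gamma$ from $U$ to $V$ and a $(k-1)$-corridor $C'$ with $\gamma\cap|C'|=\emptyset$.
\end{lemma}

\begin{proof}
For $l=0,\ldots,m$ we choose a vertex $y_l$ of $R_l$ and a facet $E_l$ of $R_l$ with $y_l\notin E_l$. The face $R_0$ of $U$ is a simplex. Let $y_0$ be any of its vertices, and let $E_0$ be the opposite facet. Step $l$, for $1\leq l\leq m$, takes place in the simple $k$-polytope $F_l$. It produces $y_l$, $E_l$, a path $\gamma_l$, a set $T_l$, and a possibly empty list of facets of $F_l$.

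{\em Case 1: $E_{l-1}\subseteq R_l$.} Put $E_l=T_l=E_{l-1}$, and let the list be empty. The vertices of $F_l$ outside $E_l$ induce a connected graph. To see this, take an affine function which is zero on $E_l$ and positive on the rest of $F_l$, and follow increasing edges to the face where it is largest. So there is a path $\gamma_l$ in $F_l\setminus E_l$ from $y_{l-1}$ to $R_l$. We stop it at its first vertex $y_l$ in $R_l$.

{\em Case 2: $E_{l-1}\not\subseteq R_l$.} The face $E_{l-1}$ is the intersection of $R_{l-1}$ with one other facet $G$ of $F_l$. We have $G\neq R_l$ and $y_{l-1}\notin G$, so Theorem~\ref{thm:facet} applies. It gives a path $\gamma_l$ from $y_{l-1}$ which meets $R_l$ only in its last vertex $y_l$. It also gives a strong chain of facets of $F_l$ which begins with $G$, avoids $\gamma_l$, and ends with a facet meeting $R_l$. Let the list be a shortest chain $G=G_1,\ldots,G_r$ with these properties. It does not include $R_l$, since $y_l\in R_l$. In a simple polytope, any two distinct facets that meet are adjacent. Minimality therefore implies that
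\begin{equation}
\label{eq:induced}
G_i\cap G_j=\emptyset\ \text{ for }|i-j|\geq2,\qquad\text{and only $G_r$ meets $R_l$.}
\end{equation}
Put $E_l=G_r\cap R_l$, which is a facet of $R_l$, and put $T_l=G_1\cup\cdots\cup G_r$.

Also put $T_0=E_0$ and $\gamma_0=\{y_0\}$. For $0\leq l\leq m$, the sets $\gamma_l$ and $T_l$ are disjoint subsets of $F_l$ with
\[
\gamma_l\cap R_l=\{y_l\}\qquad\text{and}\qquad T_l\cap R_l=E_l.
\]
For $l\geq1$ we also have $y_{l-1}\in\gamma_l$ and $E_{l-1}\subseteq T_l$. By (C2), $F_i\cap F_j\subseteq R_l$ whenever $i\leq l<j$. Induction on $l$, starting at $l=i$, now gives
\begin{equation}
\label{eq:pass}
\gamma_i\cap F_j\subseteq\{y_l\}\quad\text{and}\quad T_i\cap F_j\subseteq E_l
\qquad\text{for }0\leq i\leq l<j\leq m+1.
\end{equation}
In particular $\gamma_i\cap F_j\subseteq\gamma_j$ and $T_i\cap F_j\subseteq T_j$ for $i<j\leq m$. It follows that $\bigcup\gamma_l$ is disjoint from $\bigcup T_l$. The first union contains a path $\gamma$ from $y_0\in U$ to $y_m\in V$.

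Let $C'$ be the concatenation of the lists. It is not empty, since otherwise $E_0=E_m$ would lie in $U\cap V$. It remains to check (C1) and (C2) for $C'$. We regard $U$ as the only term of list $0$ and $V$ as the only term of list $m+1$. If $H$ belongs to list $i$ and $H'$ belongs to list $j>i$, then
\begin{equation}
\label{eq:terms}
H\cap H'\subseteq E_l\qquad\text{for }i\leq l<j.
\end{equation}
For $i\geq1$ this follows from~\eqref{eq:pass}. For $i=0$, the intersection $U\cap H'$ is a possibly empty face of the simplex $R_0$ which misses $y_0$. So it lies in $E_0=T_0$, and~\eqref{eq:pass} applies again.

Consecutive terms of one list meet in a $(k-2)$-face. If $H$ and $H'$ are consecutive terms from lists $i<j$, then the lists in between are empty, so $E_i=\cdots=E_{j-1}$. This $(k-2)$-face lies in both $H$ and $H'$, and by~\eqref{eq:terms} it is their intersection. This proves (C1).

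For (C2), suppose that a point $x$ lies in a term $H$ and in a later term $H'$. If they belong to the same list, then they are consecutive by~\eqref{eq:induced}. Suppose that they belong to lists $i<j$. Then $x\in E_l\subseteq R_l$ for $i\leq l<j$, by~\eqref{eq:terms}. As $H$ meets $R_i$, it is the last term of its list. If $i<l<j$ and list $l$ is not empty, then its first term contains $E_{l-1}$, and hence contains $x\in R_l$. By~\eqref{eq:induced} it is the only term of that list. The first term of list $j$ contains $x$ as well, so by~\eqref{eq:induced} the term $H'$ comes first or second in its list. Thus every term between $H$ and $H'$ contains $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Cut off $u$ and $v$ by hyperplanes close to them. The result is a simple $d$-polytope $Q$ with two new facets $U$ and $V$, which are disjoint simplices. The sequence $C_d$ whose only term is $Q$ is a $d$-corridor. For $j=d,d-1,\ldots,k+1$ in turn, Lemma~\ref{lemma:corridor} gives a path $\gamma_j$ from $U$ to $V$ and a $(j-1)$-corridor $C_{j-1}$, which lie in $|C_j|$ and are disjoint. Then
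\[
|C_k|,\ \gamma_{k+1},\ \ldots,\ \gamma_d
\]
are pairwise disjoint.

Shorten each path so that only its first vertex is in $U$ and only its last vertex is in $V$. By (C1) and (C2), no face of $C_k$ is contained in $U$ or $V$. So, as in the proof of Theorem~\ref{thm:main}, all these edges and $k$-faces extend to faces of $P$ of the same dimension. The extensions form $d-k$ edge paths and a strong $k$-chain, each joining $u$ and $v$. Two faces taken from different ones among them meet in a face of $P$ which is disjoint from $Q$. Such a face is empty, $\{u\}$ or $\{v\}$, so the paths and the chain are independent.
\end{proof}

\end{document}
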